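# A short proof of the Andrievskii–Pritsker–Varga theorem on approximation and interpolation on continua

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrievskii, Pritsker and Varga constructed polynomials that satisfy Dzjadyk's pointwise estimate on the boundary of a continuum of class $H^*$ and interpolate at prescribed points. Under a Dini-type condition, these polynomials also converge like $e^{-cn^\alpha}$ in the interior. We prove this theorem from the definition of $H^*$, using only textbook function theory. All three properties come from one integral formula, and the Dini-type condition is not needed.

## 1. Introduction

Let $E\subset\mathbb C$ be a continuum with more than one point and with connected complement $\Omega=\overline{\mathbb C}\setminus E$. Write $L=\partial E$, let $E^0$ be the interior of $E$, and put $d(x)=\operatorname{dist}(x,E)$. Discs $D(x,s)$ are closed, and $\mathcal P_n$ denotes the polynomials of degree at most $n$.

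Let $\Phi$ map $\Omega$ conformally onto $\Delta=\{|v|>1\}$ with $\Phi(\infty)=\infty$, and let $\Psi=\Phi^{-1}$. Put
$$u=|\Phi|-1\ \text{ on }\Omega,\qquad u=0\ \text{ on }E,\qquad \rho_t(x)=\operatorname{dist}(x,\{u=t\}).$$
The class $A(E)$ consists of the functions continuous on $E$ and holomorphic in $E^0$. The $k$-th modulus of continuity of $f\in A(E)$ is
$$\omega(\delta)=\sup_{a\in E}\ \min_{q\in\mathcal P_{k-1}}\|f-q\|_{E\cap D(a,\delta)}.$$

The class $H^*$ is defined by two conditions.

**(H1)** Any $a,b\in E$ can be joined by an arc in $E$ of length at most $C|a-b|$.

Under (H1), $E$ is locally connected. Hence $\Psi$ extends continuously to the unit circle $\mathbb T$, whose points are the prime ends of $\Omega$. For $w\in\mathbb T$ and $0<R<\frac12\operatorname{diam}E$, consider the crosscuts of $\Omega$ on the circle $|\eta-\Psi(w)|=R$ that separate the prime end $w$ from $\infty$. Let $\gamma_w(R)$ be the one whose unbounded side is largest. Let $\mu_w(R,R')$ be the module of the family of arcs separating $\gamma_w(R)$ from $\gamma_w(R')$ in the quadrilateral between them.

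**(H2)** There are $R_*<\frac12\operatorname{diam}E$ and $C$ such that $|\mu_w(R,R_*)-\mu_{w'}(R,R_*)|\le C$ whenever $0<R=|\Psi(w)-\Psi(w')|<R_*$.

**Theorem.** *Let $E\in H^*$ and $k\ge1$, and let $z_1,\dots,z_N\in E$ be distinct. For every $f\in A(E)$ and $n\ge N+k$ there is $p\in\mathcal P_n$ with $p(z_j)=f(z_j)$ for all $j$ and*
$$|f(z)-p(z)|\le C\,\omega(\rho_{1/n}(z))\,\exp\!\big(-c\,[\,n\operatorname{dist}(z,L)^\beta\,]^\alpha\big)\qquad(z\in E).\tag{1}$$
*Here $\alpha\in(0,1)$ and $\beta\ge1$ depend only on $E$, while $C,c>0$ depend only on $E$, $k$ and the nodes.*

On $L$, (1) reads $|f-p|\le C\omega(\rho_{1/n})$. On a compact set $K\subset E^0$ it gives $\|f-p\|_K\le C\|f\|_Ee^{-c_Kn^\alpha}$. Together with interpolation, these are the conclusions of the main theorem of Andrievskii, Pritsker and Varga [3, Theorem 1]. There the interior estimate is proved under the additional hypothesis
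$$\int_0^\delta\omega(t)\,\frac{dt}t\le C\omega(\delta).\tag{2}$$
We do not discuss the variants for Hermite interpolation and Fekete nodes in [3].

### Previous work

The boundary estimate goes back to Dzjadyk. It was proved by Belyi and Tamrazov for quasidisks and by Shevchuk [9] for Dzjadyk's classes. Andrievskii found the general geometric conditions for it; see [1] and the references in [3]. Faster interior convergence was discovered by Shirokov and studied in [8, 10, 11], and more recently in [6]. By results of Maimeskul and of Shirokov and Totik [11], $\alpha$ must depend on $E$.

The only proof of the full theorem that I know is that of [3]; see also the survey [2]. It rests on several substantial imported results, none of which is used here.

| Ingredient of [3] | Replacement |
|---|---|
| Dzjadyk's kernels and Andrievskii's estimates for them on $H^*$ | One Cauchy integral, bounded by Koebe's theorem (Lemma 2) |
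| Auxiliary quasidisks (Rickman, Ahlfors), and Belyi's theorems for approximating their Riemann maps | A product of the resulting polynomials (Lemma 3) |
| A primitive of $f$, Dyn'kin's extension theorem and a squared kernel | Smoothing of $f$ itself (Lemma 4) |
| Separate boundary, interior and interpolation arguments | One error formula, (13) |

What is new is this route, the single estimate (1), and the removal of (2). The hypothesis $E\in H^*$ enters only through two doubling inequalities, (4) and (5), and we prove both.

Several ideas are borrowed. Smoothing followed by the Cauchy–Pompeiu formula is Mergelyan's scheme. Gluing local polynomials is due to Whitney and Dyn'kin. Inserting a peak polynomial into the Cauchy kernel is Shirokov's device, also used in [3, 6], and inserting the node polynomial is Hermite's. Lemma 2 uses a weighted Faber polynomial, and the product in Lemma 3 is in the spirit of Ingham [5]. Section 6 reproves what we need of the standard John-domain estimates [7, Chapter 5] and of Belyi's module estimates.

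## 2. Preliminaries

We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. Constants never depend on $n$, $f$ or variable points. Put
$$G(x,s)=\max_{D(x,s)}u,\qquad \lambda=\operatorname{diam}\{u\le1\}.$$
We use the following classical facts, along with the basic properties of the module of a curve family [4, 7].

* **Koebe.** If $h$ is univalent in $|v-v_0|<s$ and omits $z$, then $|h(v_0)-z|\ge s|h'(v_0)|/4$.
* **Bernstein–Walsh.** A polynomial $P$ satisfies $|P|\le\|P\|_E(1+u)^{\deg P}$ on $\mathbb C$.
* **Janiszewski.** Suppose two compact sets have connected or empty intersection, and neither separates two given points. Then their union does not separate these points.
* **Beurling.** Suppose a continuous subharmonic function $h\ge0$ on $D(x,R)$ has a zero on every circle $|y-x|=s'$ with $s\le s'\le R$. Then $\max_{D(x,s)}h\le C\sqrt{s/R}\,\max_{D(x,R)}h$, with $C$ absolute.

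Beurling's estimate gives
$$G(x,s)\lesssim\sqrt{s/R}\;G(x,R)\qquad(d(x)\le s\le R)\tag{3}$$
for $R\le\frac12\operatorname{diam}E$. After enlarging the constant, (3) holds for $R$ in any fixed bounded range.

### Two doubling inequalities

The first inequality is
$$G(x,2s)\lesssim G(x,s)\qquad(x\in\mathbb C\setminus E^0,\ s>0).\tag{4}$$
It is proved in Section 6, independently of Sections 3–5. The second is the well-known inequality
$$\omega(2\delta)\lesssim\omega(\delta).\tag{5}$$

To prove (5), let $a\in E$ and $0<\delta\le\lambda$. Since $E$ is connected, $E\cap D(a,\delta)$ contains $k$ points at mutual distances $\gtrsim\delta$. Lagrange interpolation at these points gives
$$|q(y)|\lesssim(1+|y-a|/\delta)^{k-1}\|q\|_{E\cap D(a,\delta)}\qquad(q\in\mathcal P_{k-1},\ y\in\mathbb C).\tag{6}$$
Let $q_a\in\mathcal P_{k-1}$ be a best approximation to $f$ on $E\cap D(a,\delta)$. By (H1), any $b\in E\cap D(a,2\delta)$ is reached from $a$ by a chain of boundedly many points $a_i\in E$, with steps at most $\delta/2$. On $E\cap D(a_i,\delta/2)$ we have $|q_{a_i}-q_{a_{i+1}}|\le2\omega(\delta)$. Applying (6) at $b$ and summing gives $|f(b)-q_a(b)|\lesssim\omega(\delta)$. This proves (5) for $\delta\le\lambda$, and $\omega$ is constant for $\delta\ge\lambda$.

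### The local scale

Fix $n$ and define
$$r(x)=\max\{d(x),\rho_{1/n}(x)\},\qquad M(x,s)=\max\{1,\,nG(x,s)\},$$
$$B=\{x:d(x)\le2\lambda\},\qquad X=\{x\in B:\operatorname{dist}(x,\Omega)\le r(x)/4\}.$$
By continuity of $u$, we have $G(x,\rho_t(x))=t$ if $u(x)\le t$, and $\rho_t(x)\le d(x)$ if $u(x)\ge t$. The function $r$ is positive and 1-Lipschitz. It equals $\rho_{1/n}$ on $E$ and satisfies $r\le\max\{d,\lambda\}$.

**Lemma 1.** *There is $\beta\ge1$ such that the following hold for $x\in X$. The constants and $\beta$ depend only on $E$.*

*(a) $M(x,R)\lesssim(R/s)^\beta M(x,s)$ for $0<s\le R$.*

*(b) Let $z\in E$, $M=M(x,|x-z|)$ and $R=\max\{|x-z|,r(x)\}$. Then both $r(x)$ and $r(z)$ lie between $cR/M^2$ and $2R$. Moreover, $M\gtrsim n\operatorname{dist}(z,L)^\beta$.*

*Proof.* (a) It suffices to show $M(x,2s)\lesssim M(x,s)$. For $x\notin E^0$ this follows from (4), so let $x\in E^0$. If $2s\le r(x)$, both sides equal $1$. Otherwise some $a\in L$ has $|x-a|\le s/2$, and
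$$G(x,2s)\le G(a,4s)\lesssim G(a,s/2)\le G(x,s).$$

(b) First, $M(x,R)=M$. Indeed, if $r(x)>|x-z|$, then $r(x)=\rho_{1/n}(x)>d(x)$, so $u(x)<1/n$ and both sides equal $1$.

For $y\in\{x,z\}$ we have $r(y)\le2R$ and $D(y,2R)\subset D(x,3R)$. So (3) and (a) give
$$1\le nG(y,r(y))\lesssim\sqrt{r(y)/R}\;M(x,3R)\lesssim\sqrt{r(y)/R}\;M.$$
Finally, $R\le3\lambda$, so (a) gives $n\le M(x,3\lambda)\lesssim R^{-\beta}M$. Since $\operatorname{dist}(z,L)=\operatorname{dist}(z,\Omega)\le2R$, the last claim follows. ∎

## 3. Peak polynomials

**Lemma 2.** *For every $\xi\in\mathbb C\setminus E$ there is a polynomial $Q$ of degree $\lesssim1+1/u(\xi)$ with $Q(\xi)=1$ and $|Q|\le\frac12$ on $\{u\le u(\xi)/2\}$.*

*Proof.* Write $\Phi(\xi)=v_0=(1+4\theta)w$ with $|w|=1$, so that $u(\xi)=4\theta$. Put
$$h(v)=v^m\Big(\frac{v_0-w}{v-w}\Big)^2,\qquad I(z)=\frac1{2\pi i}\int_{|v|=1+3\theta}\frac{h(v)\Psi'(v)}{\Psi(v)-z}\,dv.$$
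Let $T\in\mathcal P_m$ be the polynomial part of $h\circ\Phi$ at infinity. Cauchy's formula gives $T(z)=I(z)$ when $u(z)\le2\theta$, and $T(\xi)=v_0^m+I(\xi)$.

Suppose $u(z)\le2\theta$ or $z=\xi$. Then $\Psi$ omits $z$ in the open disc of radius $\theta$ about any point $v$ of the contour. By Koebe, $|\Psi'(v)|\le4|\Psi(v)-z|/\theta$. Since $\frac1{2\pi}\int_{|v|=1+3\theta}|v-w|^{-2}|dv|\le1/(3\theta)$, we obtain
$$|I(z)|\le(1+3\theta)^m\cdot\frac4\theta\cdot\frac{16\theta^2}{3\theta}\le22(1+3\theta)^m.$$
For $m=\lceil65(3+1/\theta)\rceil$, Bernoulli's inequality gives $|v_0|^m\ge66(1+3\theta)^m$. Take $Q=T/T(\xi)$. ∎

**Lemma 3.** *There is $\alpha=\alpha(E)\in(0,1)$ such that for every $x\in X$ some polynomial $P_x$ of degree at most $n/N$ satisfies*
$$P_x(x)=1,\qquad|P_x(z)|\le C\exp\big(-c\,M(x,|x-z|)^\alpha\big)\quad(z\in E),\tag{7}$$
*where $C,c$ depend only on $E$ and $N$. The coefficients of $P_x$ can be taken to be bounded Borel functions of $x$.*

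*Proof.* For $z\in E$, write $M=M(x,|x-z|)$. Note that $M\lesssim n$.

*One factor.* For each real $m\in[1,n]$ we construct a polynomial $S_m$ of degree at most $C_0n/m$ such that $S_m(x)=1$ and, for $z\in E$,
$$|S_m(z)|\le1+C(M/m)^{1/\beta},\qquad\text{and}\qquad |S_m(z)|\le\tfrac12\ \text{ if }m\le\varepsilon M.\tag{8}$$
Here $C_0\ge1$, $C$ and $\varepsilon>0$ depend only on $E$.

Put $t=m/n$. If $u(x)\ge t$, take the polynomial of Lemma 2 with $\xi=x$.

Otherwise let $\xi$ be a point of $\{u=2t\}$ nearest to $x$, and put $s=|\xi-x|$. Then $M(x,s)=2m$. With $Q$ from Lemma 2, define the polynomial
$$S_m(z)=\frac{1-Q(z)}{1-Q(x)}\cdot\frac{\xi-x}{\xi-z}.$$
Since $|Q|\le\frac12$ on $E\cup\{x\}$,
$$|S_m(z)|\le\frac{3s}{|\xi-z|}\qquad(z\in E).\tag{9}$$
By Lemma 1(a), $M(x,7s)\lesssim m$. So for small $\varepsilon$, the condition $m\le\varepsilon M$ forces $|x-z|>7s$. Then (9) gives the second part of (8).

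Next, $d(\xi)\gtrsim s$. Indeed, if $d(\xi)\le s$, then (3) and Lemma 1(a) give
$$2t\le G(\xi,d(\xi))\lesssim\sqrt{d(\xi)/s}\;G(x,2s)\lesssim t\sqrt{d(\xi)/s}.$$
Thus $\|S_m\|_E\lesssim1$ by (9). This proves the first part of (8) when $|x-z|\ge s$, since then $M\ge2m$.

On $D(x,s)$ we have $u\le2t$, so $|S_m|\lesssim1$ there by Bernstein–Walsh. For $|x-z|<s$, Schwarz's lemma and Lemma 1(a) now give
$$|S_m(z)-1|\lesssim|x-z|/s\lesssim(M/m)^{1/\beta}.$$
This proves (8).

*The product.* Decrease $\varepsilon$ so that always $\varepsilon M\le n$. Write the first bound in (8) as $1+C_1(\varepsilon M/m)^{1/\beta}$, where we may take $C_1\ge1$. Put
$$\alpha=\frac1{\beta(1+2C_1)},\qquad m_j=2C_0N\,j^{1/\alpha},\qquad P_x=\prod_{j\ge1:\ m_j\le n}S_{m_j},$$
an empty product being $1$. Then $\deg P_x\le\frac n{2N}\sum j^{-2}\le n/N$.

Given $z\in E$, let $J\ge0$ be the number of indices $j\ge1$ with $m_j\le\varepsilon M$. The first $J$ factors have modulus at most $\frac12$. Since $\varepsilon M<m_{J+1}$,
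$$\log|P_x(z)|\le-J\log2+C_1\sum_{j>J}\Big(\frac{J+1}j\Big)^{1+2C_1}\le-J\log2+C_1+\frac{J+1}2.$$
As $\log2>\frac12$ and $J+1>(\varepsilon M/(2C_0N))^\alpha$, we obtain (7).

*Measurability.* By continuity, $P_{x_0}/P_{x_0}(x)$ satisfies (7), with $2C$ in place of $C$, for all $x$ near $x_0$. Finitely many such neighbourhoods cover the compact set $X$. This gives a bounded Borel choice. ∎

## 4. Smoothing

Subtracting a polynomial from $f$, we may assume that $0$ is a best approximation to $f$ on $E$ from $\mathcal P_{k-1}$. This does not change $\omega$. Let $\ell_1,\dots,\ell_N$ be the Lagrange basis polynomials of the nodes.

**Lemma 4.** *There is $F\in C^\infty(\mathbb C)$, supported in $B$, such that:*

*(i) $F(z_j)=f(z_j)$ for all $j$;*

*(ii) $|F-f|\lesssim\omega(r)$ on $E$, and $F=f$ on $E\setminus X$;*

*(iii) $|\bar\partial F|\lesssim\omega(r)/r$ on $X$, and $\bar\partial F=0$ off $X$.*

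*Proof.* Take a maximal disjoint family of discs $D(x_i,r_i/50)$ in the plane, where $r_i=r(x_i)$. Since $r$ is 1-Lipschitz, the discs $D(x_i,r_i/20)$ cover $\mathbb C$. On $D_i=D(x_i,r_i/10)$ we have $0.9r_i\le r\le1.1r_i$. Comparing areas shows that the $D_i$ form a locally finite family with bounded overlap. Normalizing bump functions gives a smooth partition of unity $\varphi_i\ge0$, with $\varphi_i$ supported inside $D_i$ and $|\nabla\varphi_i|\lesssim1/r_i$.

If $D_i\subset E^0$, put $f_i=f$. Otherwise let $q_i\in\mathcal P_{k-1}$ be a best approximation to $f$ on $E\cap D(x_i,2r_i)$, with $q_i=0$ if this set is all of $E$. The error is at most $\omega(3r_i)$. In this case put
$$f_i=q_i+\sum_{z_j\in D_i}(f-q_i)(z_j)\,\ell_j.$$
Define $F=\sum\varphi_if_i$. Then (i) holds.

If $d(x_i)>\lambda$, then $r_i=d(x_i)$ and $f_i=0$. All other discs $D_i$ lie in $B$, so $F$ is supported in $B$. If $x\in D_i\not\subset E^0$, then $\operatorname{dist}(x,\Omega)\le r_i/5\le r(x)/4$. Hence $F=f$ near every point of $B\setminus X\subset E^0$. By (5), $|f_i-f|\lesssim\omega(r)$ on $E\cap D_i$. This proves (ii) and the second part of (iii).

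For $x\in X\cap D_l$ we have $\bar\partial F(x)=\sum_i(f_i-f_l)(x)\,\bar\partial\varphi_i(x)$. So it remains to show
$$|f_i(x)-f_l(x)|\lesssim\omega(r(x))\qquad(x\in X\cap D_i\cap D_l).$$
For $x\in E$, compare both terms with $f(x)$. For $x\notin E$, let $a\in E$ be nearest to $x$. The disc $D(a,r(x)/2)$ lies in both $D(x_i,2r_i)$ and $D(x_l,2r_l)$, so $|q_i-q_l|\lesssim\omega(r(x))$ on its intersection with $E$. By (6), the same bound holds at $x$. The corrections $f_i-q_i$ and $f_l-q_l$ satisfy this bound as well. ∎

## 5. Proof of the Theorem

Let $\Pi(z)=\prod_j(z-z_j)$. With $dA$ denoting area, define
$$p(z)=\frac1\pi\int_X\bar\partial F(x)\,\Big(1-\frac{\Pi(z)}{\Pi(x)}P_x(z)\Big)\frac{dA(x)}{z-x}.\tag{10}$$
The bracket vanishes at $z=x$, and $1/\Pi$ is locally integrable. Hence $p$ is a polynomial of degree at most $n/N+N-1\le n$.

The Cauchy–Pompeiu formula and partial fractions give
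$$F(z)=\frac1\pi\int_X\frac{\bar\partial F(x)}{z-x}\,dA(x),\tag{11}$$
$$\frac{\Pi(z)}{\Pi(x)(z-x)}=\frac1{z-x}+\sum_j\frac{\ell_j(z)}{x-z_j}.\tag{12}$$
Combining (10)–(12), we get
$$F(z)-p(z)=\frac1\pi\int_X\bar\partial F(x)\,P_x(z)\Big(\frac1{z-x}+\sum_j\frac{\ell_j(z)}{x-z_j}\Big)dA(x).\tag{13}$$
The last bracket vanishes when $z$ is a node, so $p(z_j)=F(z_j)=f(z_j)$.

Now fix $z\in E$ and put $\rho=r(z)=\rho_{1/n}(z)$. For $x\in X$, let $M$ and $R$ be as in Lemma 1(b). That lemma and (5) give, for some constant $\kappa$,
$$|\bar\partial F(x)|\lesssim\frac{\omega(R)}{r(x)}\lesssim M^\kappa\,\omega(\rho)\,\frac{\rho^2}{R^3}.$$
Multiply by (7). Half of the exponent in (7) absorbs $M^\kappa$. In the other half, use $M\gtrsim n\operatorname{dist}(z,L)^\beta$. Since $\rho+|x-z|\le3R$, we obtain
$$|\bar\partial F(x)P_x(z)|\lesssim\frac{W\rho^2}{(\rho+|x-z|)^3},\qquad W=\omega(\rho)\exp\!\big(-c[n\operatorname{dist}(z,L)^\beta]^\alpha\big).$$
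For any $b\in\mathbb C$, splitting the integral at $|x-b|=\rho$ shows that
$$\int_{\mathbb C}\frac{\rho^2\,dA(x)}{(\rho+|x-z|)^3\,|x-b|}\le3\pi.$$
Therefore (13) gives $|F(z)-p(z)|\lesssim W$.

If $z\notin X$, then $F(z)=f(z)$. If $z\in X$, then Lemma 1(b) with $x=z$ gives $n\operatorname{dist}(z,L)^\beta\lesssim1$, so $|F(z)-f(z)|\lesssim\omega(\rho)\lesssim W$. This proves (1), subject to (4). ∎

## 6. Proof of the doubling inequality (4)

In this section constants depend only on $E$. Koebe's theorem, applied to $\Psi$ and to $\Phi$, gives
$$\frac14\le\frac{(|v|-1)\,|\Psi'(v)|}{d(\Psi(v))}\le4\qquad(1<|v|<\infty).\tag{14}$$
For $w\in\mathbb T$ put
$$y_t=\Psi((1+t)w),\qquad\Sigma_s=\{v\in\Delta:|v-w|=s\},$$
$$\sigma_w(t)=\max_{|v|\ge1,\ |v-w|\le t}|\Psi(v)-\Psi(w)|,\qquad\tau_w(R)=\min\{t:\sigma_w(t)\ge R\}.$$
Since $\sigma_w(t)\ge\operatorname{dist}(E,\{u=t\})$, we have $\tau_w(R)\to0$ as $R\to0$, uniformly in $w$. For any fixed $R_0>0$, we have $\tau_w(R)\asymp R$ for $R\ge R_0$. This holds because $\Psi$ is uniformly continuous and $|\Psi(v)|\asymp|v|$ near infinity.

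**Step 1.** *For $a\in E$ and $t>0$ there is $s\in[t,2t]$ such that $|\Psi-a|\asymp|y_t-a|$ on $\Sigma_s$.*

Let $h=\log(|\Psi-a|/|y_t-a|)$. By (14), $|h((1+s)w)|\le4\log2<3$ for $s\in[t,2t]$. Let $K>3$. Since $\Psi$ is univalent, a change of variables gives $\int_{\{|h|<K\}}|\nabla h|^2dA\le4\pi K$.

Suppose that $|h|$ reaches $K$ on every $\Sigma_s$ with $s\in[t,2t]$. By Cauchy–Schwarz,
$$(K-3)^2\le4\pi t\int_{\Sigma_s\cap\{|h|<K\}}|\nabla h|^2\,|dv|.$$
Integrating in $s$ gives $(K-3)^2\le16\pi^2K$, which is false for $K=200$.

**Step 2.** *For all $t,R>0$,*
$$d(y_t)\le|y_t-\Psi(w)|\le\sigma_w(t)\lesssim d(y_t),\qquad\tau_w(2R)\lesssim\tau_w(R).\tag{15}$$

The first two inequalities are immediate. For the third, apply Step 1 with $a\in E$ nearest to $y_t$. Join the ends of $\Psi(\Sigma_s)$, if it has any, by an arc in $E$ as in (H1). This gives a closed curve $T$ in a disc of radius $\lesssim d(y_t)$, and $T\cap E$ is connected or empty. The points $\Psi(v)$ with $v\in\Delta$ and $|v-w|<s$ are separated from $\infty$ by $T\cup E$, but not by $E$. By Janiszewski they are separated from $\infty$ by $T$, so they lie in that disc. Hence $\sigma_w(t)\lesssim d(y_t)$.

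By (14), $|\nabla\log u|\le4/d$ off $E$. So on $D(y_t,d(y_t)/2)$ the function $u$ lies between $t/16$ and $16t$. The discs of this form with parameters $300^{-j}t$, $0\le j\le J$, are therefore disjoint. They lie in $D(\Psi(w),2\sigma_w(t))$ and have radii $\gtrsim\sigma_w(300^{-J}t)$. Comparing areas gives
$$J\,\sigma_w(300^{-J}t)^2\lesssim\sigma_w(t)^2.$$
For a large fixed $J$ we get $2\sigma_w(300^{-J}t)\le\sigma_w(t)$ for all $t$. Thus $\tau_w(2R)\le300^J\tau_w(R)$.

**Step 3.** *For small $R$, uniformly in $w$,*
$$\pi\mu_w(R,R_*)=\log(1/\tau_w(R))+O(1).\tag{16}$$

Write $\tau=\tau_w(R)$, $\Gamma=\Phi(\gamma_w(R))$ and $\Gamma_*=\Phi(\gamma_w(R_*))$. By the definition of $\tau$, the arc $\Gamma$ lies in $\{|v-w|\ge\tau\}$.

Let $t=\tau_w(C'R)\lesssim\tau$, where $C'$ is a large constant. By (15) and Step 1, $|\Psi-\Psi(w)|>R$ on the ray $\{(1+t')w:t'\ge t\}$ and on some $\Sigma_s$ with $s\in[t,2t]$. So $\Gamma$ misses both. Since $\Gamma$ separates $w$ from $\infty$, it contains a point $(1+t')w$, necessarily with $t'<t$. As $\Gamma$ is connected,
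$$\Gamma\subset\{\tau\le|v-w|\le C\tau\}.$$
Also $\Gamma_*\subset\{a_1\le|v-w|\le a_2\}$ for some constants $0<a_1<1<a_2$, by the uniform continuity and growth of $\Psi$. Take $R$ so small that $C\tau<a_1$.

The arcs $\Sigma_s$ with $C\tau<s<a_1$ separate $\Gamma$ from $\Gamma_*$ and have length at most $\pi s(1+s)$. By conformal invariance of the module,
$$\mu_w(R,R_*)\ge\int_{C\tau}^{a_1}\frac{ds}{\pi s(1+s)}\ge\frac1\pi\log\frac1\tau-O(1).$$
Conversely, each ray from $w$ in the half-plane $\operatorname{Re}(v\bar w)>1$ contains a segment joining $\Gamma$ to $\Gamma_*$ in the quadrilateral between them. This segment lies in $\{\tau\le|v-w|\le a_2\}$. The joining family has module $1/\mu_w(R,R_*)$, which is therefore at least $\pi/\log(a_2/\tau)$. This proves (16).

**Step 4.** *If $|\Psi(w)-\Psi(w')|\le R$, then $\tau_w(R)\asymp\tau_{w'}(R)$.*

Only small $R$ need be considered. Since $L=\Psi(\mathbb T)$ is connected, there is $w''\in\mathbb T$ with $|\Psi(w'')-\Psi(w)|=2R$. Then $R'=|\Psi(w'')-\Psi(w')|$ lies in $[R,3R]$. By (H2) and (16),
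$$\tau_w(2R)\asymp\tau_{w''}(2R),\qquad\tau_{w''}(R')\asymp\tau_{w'}(R').$$
The doubling of $\tau$ in (15) gives the claim.

**Step 5.** *Proof of (4).*

Write $x=\Psi((1+t_0)w)$ with $t_0\ge0$ and $w\in\mathbb T$. Choose $t>t_0$ with $|y_t-x|=s$, so that $t\le G(x,s)$. Both $x$ and $y_t$ lie within $\sigma=\sigma_w(t)$ of $\Psi(w)$. Hence $D(x,2s)\subset D(\Psi(w),5\sigma)$.

Let $y=\Psi((1+t')w')$ be any point of $D(x,2s)\setminus E$. Then $d(y)\le5\sigma$. By (15), there is a constant $C$ with $\sigma_{w'}(t')<C\sigma$ and $|\Psi(w')-\Psi(w)|\le C\sigma$. Step 4 and (15) now give
$$u(y)=t'\le\tau_{w'}(C\sigma)\lesssim\tau_w(C\sigma)\lesssim\tau_w(\sigma)\le t\le G(x,s).$$
This proves (4) and completes the proof of the Theorem. ∎
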